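\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Collapsing and positive scalar curvature]{Collapsing with bounded curvature and uniformly positive scalar curvature in all dimensions}
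\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a complete $n$-manifold with bounded sectional curvature and scalar curvature at least one, a ball whose Urysohn $(n-3)$-width exceeds a dimensional constant cannot be collapsed. The index $n-3$ is optimal, and the case $n=3$ is a theorem of Dong. The main step is to show that Gromov's width inequality passes to collapsed limits, in the dimension of the limit and with arbitrary singularities. In particular, it holds for all complete Riemannian orbifolds.
\end{abstract}
\keywords{positive scalar curvature, collapsing, injectivity radius, Urysohn width, orbifolds}
\maketitle

\section{Introduction}

Gromov \cite{Gromov86} conjectured that a complete $n$-manifold with scalar curvature $R_g\geq1$ is at most $(n-2)$-dimensional at a definite scale. This is measured by the \emph{Urysohn width}. For a subset $A$ of a metric space, $\UW_d(A)$ is the infimum of the numbers $D$ such that $A$ has a relatively open cover of multiplicity at most $d+1$ by sets of diameter at most $D$. The conjecture is a bound on $\UW_{n-2}$ in terms of $n$. It was known in dimension three, see \cite{LM23}, and was recently proved in all dimensions in preprints of OpenAI \cite{OAIa,OAIb,OAIc}.

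A manifold that collapses with bounded curvature also loses dimensions, and one may ask whether the two losses add up. Dong \cite{Dong22} showed that they do in dimension three: a complete noncompact $3$-manifold with $|K_g|\leq\Lambda$ and $R_g\geq 1$ has injectivity radius at least $r_0(\Lambda)$. His motivation was Yau's classification problem for open $3$-manifolds of positive scalar curvature, which was treated under bounded geometry in \cite{BBM11} and has since been settled \cite{Wang22,YZ26}. Dong also observed that his statement fails in dimension four, for the product of $S^2$ with a cusped surface.

We show that the losses add up in every dimension. The hypothesis that replaces noncompactness is a lower bound on the $(n-3)$-width. Manifolds are smooth, connected and without boundary unless we say otherwise.

\begin{thm}\label{main}
For every $n\geq3$ there is a constant $C_n$, and for all $\Lambda,\rho>0$ there is $\eps=\eps(n,\Lambda,\rho)>0$, with the following property. Let $(M^n,g)$ be complete with $|K_g|\leq\Lambda$ and $R_g\geq1$. Then for every $x\in M$,
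$$
\UW_{n-3}(B(x,\rho))>C_n\quad\Longrightarrow\quad \inj(x)\geq\eps .
$$
\end{thm}

The $0$-width of a connected set is its diameter, so for $n=3$ this is Dong's theorem. For $n=4$ it says that a sufficiently collapsed ball maps to a graph with fibers of universally bounded diameter. In the next corollary, an orthant takes the place of a ray in an open $3$-manifold.

\begin{cor}\label{volume}
Let $(M^n,g)$ be as in Theorem \ref{main}. Suppose that for some $\lambda\ge1$ there is a continuous map $s:[0,\infty)^{n-2}\to M$ with
$$\lambda^{-1}|u-v|-\lambda\leq d(s(u),s(v))\leq\lambda|u-v|+\lambda .$$
Then there is $c=c(n,\Lambda,\lambda)>0$ such that $\inj\geq c$ on the image of $s$, and for every $x\in M$,
$$\liminf_{\rho\to\infty}\frac{\Vol B(x,\rho)}{\rho^{n-2}}\geq c.$$
\end{cor}

\begin{proof}
Put $L=\lambda(C_n+\lambda+1)$. By Lebesgue's covering theorem, an open cover of the cube $u+[0,L]^{n-2}$ of multiplicity at most $n-2$ has a member meeting two opposite faces. So the image of this cube has $(n-3)$-width at least $C_n+1$. It lies in $B(s(u),\lambda\sqrt nL+\lambda+1)$, and Theorem \ref{main} bounds $\inj(s(u))$ from below. The balls $B(s(u),1/2)$, $u\in(L\mathbb N)^{n-2}$, are disjoint, and G\"unther's inequality bounds their volumes from below. For large $\rho$, at least $(\rho/(2\lambda\sqrt nL))^{n-2}$ of them lie in $B(x,\rho)$.
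\end{proof}

With Cheeger's finiteness theorem \cite{Cheeger70} we also obtain the following.

\begin{cor}
Given $n\geq3$, $\Lambda$ and $D$, only finitely many diffeomorphism types of closed $n$-manifolds carry a metric with $|K_g|\leq\Lambda$, $R_g\geq1$, $\diam\leq D$ and $\UW_{n-3}>C_n$.
\end{cor}

Theorem \ref{main} follows from a width inequality for collapsed limits. Its constant depends only on the dimension of the limit, and not on $n$ or $\Lambda$. We say that an $m$-dimensional limit space \emph{has no boundary} if none of its open subsets is homeomorphic to a closed half-space of $\R^m$.

\begin{thm}\label{limit}
For every $m\geq1$ there is a constant $C(m)$ with the following property. Let $X$ be an $m$-dimensional pointed Gromov--Hausdorff limit of complete $n$-manifolds with $|K|\leq\Lambda$ and $R\geq1$, or a connected covering space of such a limit.
\begin{enumerate}
\item[(a)] Every compact set $A\subset X$ satisfies $\UW_{m-1}(A)\leq C(m)$.
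\item[(b)] Let $m\geq2$. If $X$ has no boundary, or if $m\geq n-1$, then $\UW_{m-2}(X)\leq C(m)$.
\end{enumerate}
\end{thm}

In particular, if such a limit is compact, has no boundary and $m\ge2$, then its universal cover has macroscopic dimension at most $m-2$. The same argument proves Gromov's conjecture for orbifolds, which need not be developable, and a stronger form of it for group actions.

\begin{thm}\label{orbifold}
\begin{enumerate}
\item[(a)] A complete connected Riemannian orbifold $X$ of dimension $m\geq2$ with $R\geq1$ satisfies $\UW_{m-2}(X)\leq C(m)$.
\item[(b)] Let $(M^n,g)$ be complete with $R_g\geq1$, and let $G$ be a closed group of isometries with nilpotent identity component. Suppose that all orbits have dimension at least $k$, where $0\le k\leq n-2$. Then the $(n-k-2)$-widths of the compact subsets of $M/G$ are bounded in terms of $n-k$.
\end{enumerate}
\end{thm}

Here is an outline of the proof. We use the spectral form of the width theorem for smooth complete manifolds \cite{OAIb,OAIc}, recalled as Theorem \ref{OAI}, and do not reprove it. For $n=4$ in Theorem \ref{main}, only its three-dimensional case is needed. Lott \cite{Lott07a} showed that a scalar curvature bound passes to a smooth collapsed limit as a bound on Perelman's weighted scalar curvature. So Theorem \ref{limit} follows from known results when $X$ is smooth, and our work concerns the singularities.

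In \cite{Dong22} the limit has dimension at most two, and the singularities are handled by the topology of Seifert spaces. In general $X$ is not a topological manifold and cannot be smoothed. Nor can we delete a neighborhood of the singular set, since this may destroy the width: the complement of small discs around the points of $\mathbb Z^2\subset\R^2$ has finite $1$-width. Instead we open each stratum of codimension at least three into a complete end of uniformly positive weighted scalar curvature, along which the stratum is \emph{expanded by an unbounded factor}. A cover of the new space by bounded sets then becomes arbitrarily fine near the stratum, and so it can be extended across the stratum with the same multiplicity. As in the surgery theorem \cite{GL80,SY79}, the positivity comes from the normal spheres.

Three kinds of strata remain. Mirrors are removed by doubling. Cone edges are smoothed, in the spirit of \cite{LiM19}. Faces over which a circle of the collapsing fiber degenerates are closed off by a circle factor, as in \cite{BB83}. This last operation costs one dimension and accounts for the difference between (a) and (b) in Theorem \ref{limit}.

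\begin{exmp}
The manifolds $S^2\times S^1(\delta)\times\R^{n-3}$, $\delta\to0$, show that $\UW_{n-3}$ cannot be replaced by $\UW_{n-4}$ in Theorem \ref{main}. The manifolds $S^1(\delta)\times\R^{n-1}$ and $S^2(\delta)\times\R^{n-2}$ show that both curvature assumptions are needed.
\end{exmp}

\begin{exmp}
As $q\to\infty$, the round lens spaces $L(q^2+1,q)$ converge to $S^3/T^2=[0,\pi/2]$. Their products with $\R^{m-1}$, $m\ge2$, converge to $[0,\pi/2]\times\R^{m-1}$, which has infinite $(m-2)$-width. Here $m=n-2$. So the index in Theorem \ref{limit}(a) is optimal, and the assumption in (b) cannot be dropped.
\end{exmp}

\begin{rmk}
For $n\geq4$ the number $\eps$ must depend on $\rho$, as one sees from $S^2\times\Sigma\times\R^{n-4}$ for a surface $\Sigma$ with one cusp and one Euclidean end. We do not know whether the whole set $\{\inj<\eps(n,\Lambda)\}$ has bounded $(n-3)$-width. This is not a formal consequence of Theorem \ref{main}, because width is not a local quantity \cite{BB21}.
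\end{rmk}

\section{The structure of collapsed limits}

We work with a class of spaces that contains limit spaces, orbifolds and the quotients in Theorem \ref{orbifold}, and that is preserved by our modifications.

\begin{defn}\label{adm}
Let $(U,g)$ be a Riemannian $n$-manifold, possibly disconnected and incomplete. Let $\cG$ be a pseudogroup of local isometries of $U$, with projection $\pi:U\to X=U/\cG$. We call $X$ \emph{admissible} if it is connected and Hausdorff, and the following hold at every $p\in U$.
\begin{enumerate}
\item The germs at $p$ of the elements of $\cG$ fixing $p$ form a compact group $H\subset O(T_pU)$.
\item There is a nilpotent Lie algebra $\fg$ of Killing fields near $p$ whose local flows belong to $\cG$. It is normalized by $H$ and contains the Lie algebra $\fh$ of $H$.
\item Every germ of $\cG$ with source and target near $p$ is a germ of $\exp(\xi)h$ with $h\in H$ and $\xi\in\fg$, where $\xi\to0$ as the source and target tend to $p$.
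\end{enumerate}
\end{defn}

We give $X$ the length metric $d$ induced by $g$. If it is complete, it is proper. The word \emph{invariant} refers to $\cG$, and an invariant quantity is \emph{locally bounded} if it is bounded over compact subsets of $X$. Admissibility persists if we pass to a connected open subset or a connected covering space of $X$, or replace $g$ by another invariant metric.

The usual slice theorem applies. Let $V\subset T_pU$ be the orthogonal complement of $\fg\cdot p$, and let $\fm$ be an $H$-invariant complement of $\fh$ in $\fg$. Then $(\xi,s)\mapsto\exp(\xi)(\exp_ps)$ is a chart near $0\in\fm\times V$. By (3), two points of this chart are equivalent exactly when their $s$-coordinates lie in one $H$-orbit. Thus $X$ is homeomorphic near $\pi(p)$ to a ball in $V/H$. It follows that there are smooth invariant partitions of unity. It also follows, from the principal orbit theorem, that $X$ has the same topological dimension $m$ near each point, and that the largest orbits have dimension $n-m$.

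Write $V=V^H\oplus E$ orthogonally, where $V^H$ is the fixed subspace, and put $c(p)=\dim E$. We record three facts.

\smallskip
\noindent\textbf{(F1)} \emph{$\fh$ is central in $\fg$, so the identity component of $H$ is a torus.} Indeed, for $\zeta\in\fh$ the map $\operatorname{ad}\zeta$ is both semisimple and nilpotent.

\smallskip
\noindent\textbf{(F2)} \emph{The set $Z$ on which $c$ attains its maximum is a closed invariant submanifold of codimension $\max c$. If $\max c\geq3$, then $\dim\pi(Z)\leq m-2$.} To see this, let $s=s_0+s_1\in V^H\oplus E$ be small. At $\exp_ps$ the isotropy group is $H_s$ and the slice representation is $V/\fh s$. The subspace $V^H+\R s_1$ injects into its fixed part. So $c(\exp_ps)\leq c(p)$, with equality exactly when $s_1=0$. Hence $\pi(Z)$ is locally homeomorphic to $V^H$, while $m=\dim V^H+\dim E/H$. A torus cannot act transitively on a sphere of dimension at least two, so $\dim E/H\geq2$ when $\dim E\geq3$.

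\smallskip
\noindent\textbf{(F3)} Call $p$ and $\pi(p)$ \emph{circular} if $c(p)=2$ and the image of $H$ in $O(E)$ contains $SO(2)$. \emph{Near a circular point, $X$ is homeomorphic to a closed half-space, and the orbit of that point has dimension $n-m-1$.} This is read off from the slice.

\begin{prop}\label{structure}
Let $(M_i^n,g_i,x_i)$ be complete, with $R_{g_i}\geq1$ and $|\nabla^k\mathrm{Rm}_{g_i}|\leq A_k$ for all $k\geq0$. Then a subsequence converges in the pointed Gromov--Hausdorff topology to a complete admissible space $X=U/\cG$, with $\dim U=n$ and $R_g\geq1$ on $U$. If $\inj(x_i)\to0$, then all orbits have positive dimension.
\end{prop}

\begin{proof}
The first assertion is Fukaya's description of the limit \cite[Sections 3 and 5]{Fukaya88}, in the global form given in \cite[Section 5]{Lott07b}; see also \cite[Theorem 2.1]{NT11}, and \cite{Salem88} for the local structure of closed pseudogroups. The manifold $U$ is a disjoint union of small balls in $\R^n$. It is mapped to $M_i$ by exponential maps $e_i$ centered at the points of a net, and $e_i^*g_i\to g$ smoothly. The pseudogroup $\cG$ is generated by the limits of local deck transformations, that is, of local diffeomorphisms $\gamma$ with $e_i\circ\gamma=e_i$.

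For the second assertion we use the center of mass argument of \cite{Dong22}. Suppose that the orbit of $p$ has dimension zero. Choose a small $\delta$ such that $B(p,10\delta)$ meets this orbit only in $p$. Each point of $e_i^{-1}(e_i(p))$ within distance $\delta$ of $p$ is the image of $p$ under a unique deck transformation defined on $B(p,5\delta)$. These form a finite set $\Gamma_i$, and $\max_{\gamma\in\Gamma_i}d(p,\gamma p)\to0$ by the choice of $\delta$. So for large $i$ the set $\Gamma_i$ is closed under composition and inversion. It therefore fixes the center of mass of $\Gamma_ip$ with respect to $e_i^*g_i$. A deck transformation with a fixed point is the identity, so $\Gamma_i$ is trivial and $\inj(e_i(p))\geq\delta/4$.

On the other hand, $d(x_i,e_i(p))$ is bounded. Under a curvature bound, $\inj(x_i)\to0$ is equivalent to $\Vol B(x_i,1)\to0$ \cite{CGT82}. By volume comparison, $\inj(e_i(p))\to0$. This is a contradiction.
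\end{proof}

For a metric $g$ and a $1$-form $\beta$, put
$$S(g,\beta)=R_g-2\dv_g\beta-|\beta|_g^2 .$$
For $\beta=d\varphi$ this is Perelman's scalar curvature with weight $e^\varphi$. Integration by parts gives, for compactly supported $\psi$,
\begin{equation}\label{ibp}
Q_g(\psi):=\int\big(4|d\psi|^2+R_g\psi^2\big)\,dv_g=\int\big(S(g,\beta)\psi^2+|2d\psi-\psi\beta|^2\big)\,dv_g .
\end{equation}
We write $-4\Delta+R\geq\sigma$ if $Q_g(\psi)\geq\sigma\int\psi^2dv_g$ for all such $\psi$.

\begin{prop}\label{quotient}
Let $X$ be admissible with $c\leq2$ everywhere, and let $\varphi$ be a smooth invariant function with $S(g,d\varphi)\geq\sigma$. Let $\Omega\subset X$ be the set of noncircular points. Then $\Omega$ is a connected Riemannian orbifold, each of whose local groups fixes a subspace of codimension at most two. It carries a smooth $1$-form $\beta$ with $S(g_\Omega,\beta)\geq\sigma$.
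\end{prop}

\begin{proof}
The circular points of $U$ form a union of components of the closed codimension two submanifold $\{c=2\}$. So $\Omega$ is open and connected. At a noncircular point, $\fh$ acts trivially on $V$, and also on $\fg\cdot p$ by (F1). Hence $H$ is finite. The map $(\xi,s)\mapsto s$ is then a Riemannian submersion onto a ball $B\subset V$ with an $H$-invariant metric. These balls, with the induced actions of $H$, are the orbifold charts.

The fibers are the local $\fg$-orbits. They are locally isometric to nilpotent groups with left-invariant metrics, so their scalar curvature $R_F$ is nonpositive \cite{Milnor76}. Their mean curvature vector $\nu$ is invariant and descends to $\Omega$. As in \cite{Lott07a}, we use O'Neill's formula \cite[9.70]{Besse87},
$$R_g=R_B+R_F-|A|^2-|T|^2-|\nu|^2+2\dv_B\nu ,$$
together with $\Delta_g\varphi=\Delta_B\varphi-d\varphi(\nu)$. For $\beta=d\varphi-\nu^\flat$ they give
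$$S(g_\Omega,\beta)=S(g,d\varphi)-R_F+|A|^2+|T|^2\geq\sigma .\qedhere$$
\end{proof}

\section{Removing the singularities}

No uniform bounds on the geometry are assumed in this section. A function is \emph{sufficiently small} if it and its first two derivatives are bounded by a suitable positive continuous function on $X$. Positive functions of this kind are obtained by summing a partition of unity with small coefficients.

\begin{prop}\label{open}
Let $X$ be complete and admissible, with $\max c\geq3$, and let $Z$ be as in \textup{(F2)}. Let $\varphi$ be a smooth invariant function with $S(g,d\varphi)\geq\sigma$, where $\sigma\leq1$. For every $\eta>0$ there are a smooth invariant metric $g'\geq g$ and a smooth invariant function $\varphi'$ on $U\setminus Z$ such that:
\begin{enumerate}
\item[(i)] $S(g',d\varphi')\geq\sigma-\eta$;
\item[(ii)] $X'=X\setminus\pi(Z)$ is complete for the distance $d'$ induced by $g'$;
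\item[(iii)] if $x_i\in X'$ converge in $X$ to $z\in\pi(Z)$ and $d'(x_i,y_i)$ is bounded, then $y_i\to z$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $c$ for the codimension of $Z$. Near $Z$, the normal exponential map defines the distance $r$ to $Z$ and a foliation $\cF$ of $\{r>0\}$ by normal $(c-1)$-spheres. The germs of $r$ and $\cF$ along $Z$ are canonical. Since $X$ is paracompact, they are defined and invariant on an invariant tube around $Z$, on which we may assume $r\le1$. We extend functions on $Z$ to this tube so that they are constant on normal discs.

\smallskip
\emph{Step 1: the weight.} Let $L=\Delta+\langle\nabla\varphi,\nabla\cdot\rangle$. Since $Lr=(c-1)/r+O(1)$,
$$Lr^{-1/2}=\tfrac{5-2c}{4}\,r^{-5/2}+O(r^{-3/2}),$$
with a locally bounded constant. Choose a locally finite family of smooth invariant functions $0\leq\chi_j\leq1$ that have no common zero on $Z$, and whose supports lie in the tube and are compact in $X$. With $y=\chi_j/r$, the product rule gives
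$$L(\chi_j^4r^{-1/2})\leq\chi_j^{3/2}\big(-\tfrac14y^{5/2}+C_jy^{3/2}+C_jy^{1/2}\big)\leq C_j'$$
for some positive constants $C_j,C_j'$. Choose $\delta_j>0$ with $\sum\delta_jC_j'\leq\eta/4$, and set
$$a=\sum\delta_j\chi_j^4,\qquad v=1+ar^{-1/2},\qquad\varphi'=\varphi+2\log v .$$
Since $v\ge1$,
\begin{equation}\label{weight}
S(g,d\varphi')=S(g,d\varphi)-4Lv/v\geq\sigma-\eta .
\end{equation}
Note that $a>0$ on $Z$, and that in the tube
\begin{equation}\label{log}
\varphi'=-\log r+\varphi+2\log(a+r^{1/2}).
\end{equation}

\smallskip
\emph{Step 2: the model.} On $\R^{n-c}\times(\R^c\setminus0)$ consider
$$g_W=e^{2W(t)}(dz^2+dr^2)+r^2g_{S^{c-1}},\qquad t=\log(\eps/r),$$
where $\eps$ is a positive constant. The warped product formula gives
\begin{equation}\label{model}
r^2S(g_W,-d\log r)=(c-1)(c-2)(1-e^{-2W})+e^{-2W}\big(2c-5+P(W',W'')\big),
\end{equation}
where $P$ is a polynomial depending only on $n$ and $c$, and $P(0,0)=0$. Fix a smooth nondecreasing function $W$, with $W'$ and $W''$ bounded, such that
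$$W=0\ \text{ for }t\leq0,\qquad W'=2\ \text{ for large }t,\qquad e^{-2W}|P(W',W'')|\leq\tfrac12 .$$
To obtain it, keep $W'$ and $W''$ small until $W$ is large, and only then raise $W'$ to $2$. As $c\geq3$, the right side of \eqref{model} is at least $1/2$.

\smallskip
\emph{Step 3: the metric.} Now let $\eps\le1/2$ be a sufficiently small positive invariant function on $Z$, and put $w=W(\log(\eps/r))$. Define
$$g'=g|_{T\cF}+e^{2w}g|_{T\cF^\perp}$$
on $\{r\leq\eps\}$, and $g'=g$ elsewhere. We claim that $r^2S(g',d\varphi')\geq1/4$ on $\{0<r\leq\eps\}$. Together with \eqref{weight}, this gives (i).

Let $q$ be a point of this set. Take Fermi coordinates centered at its foot point on $Z$, and dilate them by $1/r(q)$. In these coordinates $r/r(q)$ and $\cF$ are those of the model. If $\eps$ is sufficiently small, then the $2$-jets at $q$ of the following data are as close as we wish to those of the model, uniformly in $q$:
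\begin{itemize}
\item the metric $r(q)^{-2}g$;
\item the function $\varphi'$, up to an additive constant, by \eqref{log};
\item the function $\log(\eps/r)$, because $r|\nabla\log\eps|\leq|\nabla\eps|$ and $r^2|\nabla^2\log\eps|\leq\eps|\nabla^2\eps|+|\nabla\eps|^2$.
\end{itemize}
It remains to check that the unbounded factor $e^w$ does not magnify these errors. Let $(e_\alpha,e_i)$ be an orthonormal frame of $r(q)^{-2}g$, close to a model frame, with the $e_\alpha$ spanning $T\cF$. Then $(e_\alpha,e^{-w}e_i)$ is orthonormal for $r(q)^{-2}g'$. A positive power of $e^w$ could enter its structure functions only through the $e_i$-components of $[e_\alpha,e_\beta]$. These vanish because $T\cF$ is integrable. Hence $r^2S(g',d\varphi')(q)$ is a polynomial in $e^{-w(q)}\in(0,1]$ and the first two derivatives of $w$ and $\varphi'$, with coefficients depending continuously on the $2$-jet of the frame. All these variables range in a bounded set. By uniform continuity, the value is within $1/4$ of \eqref{model}. This proves the claim.

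\smallskip
\emph{Step 4: distances.} Fix $z\in\pi(Z)$, a neighborhood $O$ of $z$, and $\ell>0$. Choose a smooth invariant function $\psi\geq0$ on $Z$ with $\psi(z)=0$, such that $O_\delta=\{\psi\leq1,\ r\leq\delta\}$ is a compact subset of $O$ for small $\delta$. On $O_\delta$ we have $e^{-w}\leq Cr^2$. Both $r$ and $\psi$ are constant along $\cF$, so for small $\delta$,
$$|d\log r|_{g'}=e^{-w}/r\leq1/\ell,\qquad|d\psi|_{g'}=e^{-w}|d\psi|_g\leq1/(2\ell)\qquad\text{on }O_\delta\cap X' .$$
Thus a path of $g'$-length at most $\ell$ that starts in $\{\psi<1/2,\ r<\delta/3\}$ stays in $O_\delta$. This gives (iii). Moreover $r$ changes along such a path by a factor at most $3$, so a $d'$-Cauchy sequence cannot converge in $X$ to $z$. Since $d'\geq d$ and $X$ is complete, (ii) follows.
\end{proof}

Property (iii) is what allows us to put the stratum back.

\begin{prop}\label{merge}
In the situation of Proposition \ref{open}, let $k\geq m-2$ and let $A\subset X$ be closed. Suppose that $\UW_k(A\setminus O,d')<D$ for every open neighborhood $O$ of $\pi(Z)$. Then $\UW_k(A,d)\leq D$.
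\end{prop}

\begin{proof}
By (F2), $\pi(Z)$ has a cover of multiplicity at most $k+1$ by relatively open sets $T_\alpha$ of diameter less than $D/3$. The open sets
$$O_\alpha=\big\{x\in X:\ d(x,T_\alpha)<\min\{D/3,\ d(x,\pi(Z)\setminus T_\alpha)\}\big\}$$
cover $\pi(Z)$ and have diameter at most $D$. Their multiplicity is at most $k+1$, because every point of $\pi(Z)$ nearest to $x\in O_\alpha$ lies in $T_\alpha$.

By (iii), $\pi(Z)$ has an open neighborhood $O'\subset\bigcup O_\alpha$ with the following property: every subset of $X'$ that meets $O'$ and has $d'$-diameter at most $D$ is contained in some $O_\alpha$. Choose an open set $O\supset\pi(Z)$ with $\overline O\subset O'$. By assumption, $A\setminus\overline O$ has a cover $\mathcal W$ of multiplicity at most $k+1$ by relatively open sets of $d'$-diameter at most $D$.

Assign each member of $\mathcal W$ that meets $O'$ to one index $\alpha$ such that $O_\alpha$ contains it. Let $W_\alpha\subset O_\alpha$ be the union of $A\cap O'\cap O_\alpha$ and the members assigned to $\alpha$. The sets $W_\alpha$ and the unassigned members form an open cover of $A$ by sets of $d$-diameter at most $D$. A point of $O'$ lies in no unassigned member, and in at most $k+1$ of the $W_\alpha$. A point outside $O'$ lies in no more sets of the new cover than of $\mathcal W$.
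\end{proof}

Our treatment of codimension two produces Lipschitz metrics. We regularize them using the weak form of scalar curvature, as in \cite{LL15}.

\begin{lem}\label{reg}
Let $h$ be a locally Lipschitz metric on a manifold $N$, smooth away from a closed submanifold $\Sigma$ of codimension two. Let $\beta$ be a locally bounded $1$-form and let $\sigma,\theta>0$. Suppose that
\begin{equation}\label{coercive}
Q_h(\psi)\geq\mathcal E(\psi):=\int\big(\sigma\psi^2+\theta|2d\psi-\psi\beta|^2\big)\,dv_h
\end{equation}
for all $\psi\in C_c^\infty(N\setminus\Sigma)$. Then $N$ has a smooth metric $h'\geq h/2$ with $-4\Delta+R\geq\sigma/2$.
\end{lem}

\begin{proof}
Fix a smooth background metric, with connection $\nabla_0$ and volume $dv_0$. Off $\Sigma$ we have $R_h\,dv_h=(\dv_0Y+J)\,dv_0$. Here $Y$ is linear and $J$ is a quadratic polynomial in $\nabla_0h$, with coefficients smooth in $h$. So
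\begin{equation}\label{weak}
Q_h(\psi)=\int4|d\psi|_h^2\,dv_h+\int\big(J\psi^2-2\psi\,d\psi(Y)\big)\,dv_0 .
\end{equation}
We take this as the definition of $Q_h$ on $C^\infty_c(N)$. Since $Y$ and $J$ are locally bounded and $\Sigma$ has zero $H^1$-capacity, \eqref{coercive} holds for all $\psi\in C_c^\infty(N)$.

Cover $N$ by a locally finite family of closed coordinate balls $B_j$, $j\geq1$. As $\beta$ is locally bounded, $\|\psi\|^2_{H^1(B_j)}\leq C_j\mathcal E(\psi)$. Fix a finite $q>\max\{2,\dim N\}$. By the H\"older and Sobolev inequalities, replacing $h$ by $h'$ changes the integrand of \eqref{weak} in $L^1(B_j)$ by at most $o(1)\|\psi\|_{H^1(B_j)}^2$ as $h'\to h$ in $W^{1,q}(B_j)$. By mollification and a partition of unity, we can choose a smooth $h'$ such that this change is at most $2^{-j-2}\mathcal E(\psi)$ for every $j$, and also $h'\geq h/2$ and $dv_{h'}\leq\frac32dv_h$. Then
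$$Q_{h'}(\psi)\geq\tfrac34\mathcal E(\psi)\geq\tfrac\sigma2\int\psi^2dv_{h'}.\qedhere$$
\end{proof}

\begin{prop}\label{edge}
Let $(\Omega,g)$ be a connected Riemannian $m$-orbifold, each of whose local groups fixes a subspace of codimension at most two. Suppose that $S(g,\beta)\geq\sigma>0$ for a smooth $1$-form $\beta$. Then there are a Riemannian $m$-manifold $N$ with $-4\Delta+R\geq\sigma/4$ and a $\sqrt2$-Lipschitz map $N\to\Omega$ with a continuous section. If $\Omega$ is complete, so is $N$.
\end{prop}

\begin{proof}
The local groups are finite subgroups $\Gamma\subset O(2)$, so $\Omega$ is a topological manifold with boundary. If the boundary is nonempty, replace $\Omega$ by its double. This is a Riemannian orbifold with local groups $\Gamma\cap SO(2)$, to which $\beta$ lifts, and the folding map is $1$-Lipschitz and has a section. We may therefore assume that the singular set $\Sigma$ is a manifold of codimension two, with local group $\mathbb Z_p$ for a locally constant $p\geq2$.

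Let $r\le1$ and $\cF$ be as before on a tube around $\Sigma$. In Fermi coordinates $(z,r,\vartheta)$ of an orbifold chart,
$$g=dr^2+r^2b\,(d\vartheta+\omega)^2+\kappa,\qquad\omega=\omega_i\,dz^i,\quad\kappa=\kappa_{ij}\,dz^idz^j .$$
The coefficients are smooth in $(z,r,\vartheta)$ up to $r=0$, where $b=1$ and $\kappa=g_\Sigma$. Let $N$ be the underlying space of $\Omega$, with the smooth structure given near $\Sigma$ by the coordinates $(z,re^{ip\vartheta})$.

For each $p$, fix a smooth concave nondecreasing function $\Psi$ on $[0,\infty)$ with $\Psi(0)=1$ and $\Psi=p$ on $[1,\infty)$. Let $a\geq0$ be a sufficiently small smooth function on the orbifold, supported in the tube and positive on $\Sigma$. Put $F=\Psi(ar^{-1/2})$. Define $h$ by multiplying lengths along $\cF$ by $F$:
$$h=dr^2+r^2F^2b\,(d\vartheta+\omega)^2+\kappa\geq g .$$
Near $\Sigma$ we have $F=p$. With $\vartheta'=p\vartheta$, the difference between $h$ and the smooth metric $dr^2+r^2d\vartheta'^2+g_\Sigma$ is then a quadratic form in $dz^i$ and $r\,d\vartheta'$. Its coefficients are $r$ times smooth functions of $(z,r,\vartheta')$. Hence $h$ is locally Lipschitz on $N$.

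Let $\alpha=|a|+|\nabla a|+|\nabla^2a|\leq1$. We claim that
\begin{equation}\label{error}
S(h,\beta)\geq\sigma-C\alpha r^{-3/2},
\end{equation}
where $C$, here and below, is locally bounded and independent of $a$. Fix $q\notin\Sigma$ in the tube, and put $y=a(q)r^{-1/2}$ and $F_0=\Psi(y)$. The model metric $dz^2+dr^2+r^2F_0^2d\vartheta^2$ has scalar curvature
$$-\frac{2(rF_0)''}{rF_0}=\frac{y\Psi'(y)-y^2\Psi''(y)}{2r^2F_0}\geq0 .$$
Let $|\cdot|_2$ denote the size of a $2$-jet at $q$, in Fermi coordinates dilated by $1/r(q)$. Considering the cases $y(q)\leq2$ and $y(q)>2$ separately, we find
$$|F-1|_2\leq C\min\{1,\alpha r^{-1/2}\},\qquad|F-F_0|_2\leq C\alpha r^{1/2}.$$
The number $r^2(S(h,\beta)-S(g,\beta))(q)$ is a smooth function of the jets of $F$, $r(q)^{-2}g$ and $\beta$, and it vanishes when $F$ has the jet of $1$. The jets of $r(q)^{-2}g$ and $\beta$ are within $Cr$ of those of the flat metric and of $0$. So this number differs from its nonnegative value in the model by at most
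$$C\big(r|F-1|_2+|F-F_0|_2\big)\leq C\alpha r^{1/2}.$$
This proves \eqref{error}.

The function $r^{-3/2}$ lies in $L^{5/4}$ of a two-dimensional disc. By the Sobolev inequality on the normal discs, every small product neighborhood $B$ of a point of $\Sigma$ satisfies
$$\int_Br^{-3/2}\psi^2dv_h\leq C_B\int_B(\psi^2+|d\psi|_h^2)\,dv_h\leq C_B'\int_B\big(\sigma\psi^2+|2d\psi-\psi\beta|_h^2\big)\,dv_h .$$
The same is clear for small balls away from $\Sigma$. The constants do not depend on $a$, since $g\leq h\leq p^2g$. Sum over a locally finite cover and use \eqref{ibp} and \eqref{error}. For sufficiently small $a$ we obtain \eqref{coercive}, with $\sigma/2$ in place of $\sigma$ and $\theta=1/2$. Lemma \ref{reg} now gives a smooth metric $h'\geq g/2$ on $N$ with the required properties.
\end{proof}

The last construction needs no completeness, but raises the dimension by one.

\begin{prop}\label{close}
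Let $(N^m,h)$ be a Riemannian manifold with $-4\Delta+R\geq\sigma>0$, and let $A\subset N$ be compact. Then there are a closed Riemannian $(m+1)$-manifold $N'$ with $-4\Delta+R\geq\sigma/2$ and a $\sqrt2$-Lipschitz map $N'\to N$ with a continuous section over $A$.
\end{prop}

\begin{proof}
If $N$ is closed, take $N'=N\times S^1$. Otherwise let $D\supset A$ be a compact connected smooth domain. Let $u>0$ be the first Dirichlet eigenfunction of $-4\Delta+R$ on a larger such domain. For $\beta=2\,d\log u$ we have $S(h,\beta)=R_h-4\Delta u/u\geq\sigma$ on $D$.

Let $t$ be the distance to $\partial D$, and let $b$ bound $|\Delta t+\langle\beta,dt\rangle|$ on a collar. Define $f=f(t)$ by $f(0)=0$ and $f'=e^{-bt}\chi(t)$. Here $\chi$ is a nonincreasing cutoff, equal to $1$ near $0$ and supported in the collar. Then $f''\leq-bf'$, so
$$S(h+f^2d\vartheta^2,\beta)=S(h,\beta)-\frac2f\big(\Delta f+\langle\beta,df\rangle\big)\geq\sigma$$
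on the interior of $D\times\R/2\pi\mathbb Z$. Let $N'$ be obtained by collapsing the circles over $\partial D$, with $(t,\vartheta)$ as polar coordinates. Since $f=t+O(t^2)$, the metric $h+f^2d\vartheta^2$ is Lipschitz on $N'$. The form $\beta$ is bounded. Apply \eqref{ibp} and Lemma \ref{reg}, and use the projection to $D$ with the section $\vartheta=0$.
\end{proof}

\section{Proofs of the theorems}

We use the following result for smooth manifolds.

\begin{thm}[\cite{OAIb,OAIc}]\label{OAI}
For every $m\geq2$ there is a constant $w_m$ such that every complete Riemannian $m$-manifold $N$ with $-4\Delta+R\geq\sigma>0$ satisfies $\UW_{m-2}(N)\leq w_m/\sqrt\sigma$.
\end{thm}

This is Theorem 1.1 of \cite{OAIb} for $m\geq4$ and Theorem 1.1 of \cite{OAIc} for $m=3$. Neither requires orientability, a spin structure or bounded geometry. For $m=2$, apply the case $m=3$ to $N\times\R$. A minimizing geodesic of length $\ell$ in $N$ gives an isometric copy of $[0,\ell]^2$ in $N\times\R$, so $\diam N\leq\UW_1(N\times\R)$.

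The cited statements provide a continuous map to an $(m-2)$-complex whose fibers have bounded diameter. This gives our formulation. Indeed, the projection of $N$ onto the space of fibers is proper, and that space has dimension at most $m-2$ because its compact subsets embed in the complex. One then pulls back a sufficiently fine cover.

Put $w_1=0$ and $C_0(m)=\max\{4w_m,\ 8w_{m+1}+2\}$.

\begin{prop}\label{general}
Let $X=U/\cG$ be a complete admissible space of dimension $m\geq1$, with $R_g\geq1$ on $U$.
\begin{enumerate}
\item[(a)] Every compact set $A\subset X$ satisfies $\UW_{m-1}(A)\leq C_0(m)$.
\item[(b)] If $m\geq2$ and there are no circular points, then $\UW_{m-2}(X)\leq C_0(m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $\varphi=0$, and apply Proposition \ref{open} with $\eta=1/(2n)$ as long as $\max c\geq3$. Each step gives a complete admissible space of the same dimension, lowers $\max c$, and creates no circular points. By Proposition \ref{merge}, each of (a) and (b) for the new space implies the same statement for the old one. There are at most $n$ steps. So it suffices to prove both statements when $c\leq2$ everywhere and $S(g,d\varphi)\geq1/2$ for a smooth invariant function $\varphi$.

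Let $\Omega\subset X$ be the orbifold of Proposition \ref{quotient}. Let $N\to\Omega$ be given by Proposition \ref{edge}, so that $-4\Delta+R\geq1/8$ on $N$. Observe that if a $\lambda$-Lipschitz map has a continuous section over a set $A$, then each width of $A$ is at most $\lambda$ times the corresponding width of the source. This is seen by pulling covers back along the section.

In case (b) we have $\Omega=X$, so $N$ is complete. Theorem \ref{OAI} gives
$$\UW_{m-2}(X)\leq\sqrt2\,\UW_{m-2}(N)\leq4w_m .$$

In case (a), consider the submanifold of circular points in $U$. Each small normal circle around it lies in a single orbit. So pushing outward along normal geodesics defines a continuous map $X\to\Omega$ that moves points by at most $1$. Let $A'\subset\Omega$ be the image of $A$. Then $\UW_{m-1}(A)\leq\UW_{m-1}(A')+2$. Apply Proposition \ref{close} to the image of $A'$ under the section $\Omega\to N$. We obtain a closed $(m+1)$-manifold $N'$ with $-4\Delta+R\geq1/16$, and a $2$-Lipschitz map $N'\to X$ with a continuous section over $A'$. By Theorem \ref{OAI},
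$$\UW_{m-1}(A')\leq2\,\UW_{m-1}(N')\leq8w_{m+1}.\qedhere$$
\end{proof}

\begin{cor}\label{rank}
Let $X=U/\cG$ be complete and admissible, with $\dim U=n$ and $R_g\geq1$. Suppose that all orbits have dimension at least $k$, where $0\le k\leq n-2$. Then every compact set $A\subset X$ satisfies
$$\UW_{n-k-2}(A)\leq\max\{C_0(n-k),\ C_0(n-k-1)\}.$$
\end{cor}

\begin{proof}
We have $m\leq n-k$. If $m=n-k$, there are no circular points by (F3), and Proposition \ref{general}(b) applies. If $m=n-k-1$, Proposition \ref{general}(a) applies. If $m\leq n-k-2$, the width is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}]
An orbifold is admissible, with $U$ a disjoint union of charts and $\fg=0$, and it has no circular points. So (a) follows from Proposition \ref{general}(b). In (b) the action of $G$ is proper, so $M/G$ is complete and admissible, and Corollary \ref{rank} applies.
\end{proof}

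For the two remaining proofs we first smooth the metrics. Let $g$ be complete with $|K_g|\leq\Lambda$ and $R_g\geq1$. Shi's Ricci flow \cite{Shi89}, run for a short time depending only on $n$ and $\Lambda$, gives a complete metric $\tilde g$ with
\begin{equation}\label{shi}
\tfrac14g\leq\tilde g\leq4g,\qquad|\nabla^k\mathrm{Rm}_{\tilde g}|\leq A_k(n,\Lambda),\qquad R_{\tilde g}\geq1 .
\end{equation}
The last inequality follows from the maximum principle.

\begin{proof}[Proof of Theorem \ref{limit}]
Apply \eqref{shi} and Proposition \ref{structure} to the given sequence. Along a subsequence, the identity maps converge to a $2$-bi-Lipschitz homeomorphism between the given limit and a complete admissible space with $R_g\geq1$. This homeomorphism lifts to covering spaces. We take $C(m)=2C_0(m)$, and (a) follows from Proposition \ref{general}(a).

For (b) we have to exclude circular points. If $X$ has no boundary or $m=n$, this follows from (F3). If $m=n-1$, the injectivity radii at the base points tend to zero, since otherwise the limit would have dimension $n$. Then all orbits have positive dimension by Proposition \ref{structure}, whereas the orbit of a circular point would have dimension $n-m-1=0$.
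\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\max\{C_0(n-1),C_0(n-2)\}$ and $C_n=2D+4$. Suppose that the theorem fails for some $\Lambda$ and $\rho$. Then there are $(M_i,g_i,x_i)$ satisfying the curvature assumptions, with $\inj(x_i)\to0$ and $\UW_{n-3}(B_{g_i}(x_i,\rho))>C_n$. For the metrics $\tilde g_i$ of \eqref{shi}, the balls $B_i=B_{\tilde g_i}(x_i,2\rho)$ satisfy
\begin{equation}\label{wide}
\UW_{n-3}(B_i,\tilde g_i)>D+2 .
\end{equation}
Their volumes tend to zero, so $\inj_{\tilde g_i}(x_i)\to0$. By Proposition \ref{structure}, a subsequence of $(M_i,\tilde g_i,x_i)$ converges to a complete admissible space $(X,o)$ with $R_g\geq1$, all of whose orbits have positive dimension.

Let $A=\overline B(o,2\rho+1)$. Corollary \ref{rank} with $k=1$ gives $\UW_{n-3}(A)\leq D$. By shrinking an open cover, we can cover $A$ by finitely many compact sets $A_\alpha$ of diameter at most $D+1$, with multiplicity at most $n-2$. For some $0<\delta<1/4$, their $3\delta$-neighborhoods still have multiplicity at most $n-2$.

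For large $i$ there is a map $f_i:B_i\to A$, not necessarily continuous, that changes distances by less than $\delta$. The open $\delta$-neighborhoods in $B_i$ of the sets $f_i^{-1}(A_\alpha)$ cover $B_i$. They have multiplicity at most $n-2$ and diameter at most $D+1+3\delta<D+2$. This contradicts \eqref{wide}.
\end{proof}

\end{document}
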